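\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\tn}{\mathbb{T}^n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Localized multilinear multipliers]{The multilinear H\"ormander multiplier theorem with a localized multiplier condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
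We prove that the boundedness of an $m$-linear Fourier multiplier operator is decided, up to a logarithm, on single dyadic annuli. If the localized symbols $\sigma(2^k\,\cdot)\wh\Psi$ have multiplier norm at most $A$, and sufficiently many of their derivatives are bounded by $B$, then
\[
\|T_\sigma(f_1,\dots,f_m)\|_{L^p(\rn)}\lesssim A\big(\log(2+B/A)\big)^{\lambda}\,\|f_1\|_{H^{p_1}(\rn)}\cdots\|f_m\|_{H^{p_m}(\rn)}
\]
for all $0<p_1,\dots,p_m<\infty$ with $1/p=1/p_1+\dots+1/p_m$. The exponent $\lambda$ is explicit and is sharp for every choice of indices. This gives a H\"ormander multiplier theorem in which the Sobolev norm is replaced by the multiplier norm itself. As an application we find necessary and sufficient conditions for the multilinear H\"ormander theorem in $L^r$-based product Sobolev spaces with $r>2$, a problem left open by Grafakos and Park.
\end{abstract}

\maketitle

\section{Introduction}

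A bounded function $\sigma$ on $\rn$ defines the operator $T_\sigma f:=(\sigma\wh f\,)^\vee$ on Schwartz functions, where $\wh f(\xi):=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Let $M_p$ be the space of those $\sigma$ for which $T_\sigma$ is bounded on $L^p$. Fix a Schwartz function $\psi$ such that $\wh\psi$ is supported in $1/2\le|\xi|\le2$ and $\sum_k\wh\psi(2^{-k}\xi)=1$ for $\xi\ne0$. The standard criteria for membership in $M_p$ ask that the pieces $\sigma(2^k\cdot)\wh\psi$ be uniformly bounded in some function space. This is a space of differentiable functions for Mikhlin \cite{Mi}, a Sobolev space for H\"ormander \cite{Ho} and for Calder\'on and Torchinsky \cite{CT}, and a Lorentz-Sobolev space for Grafakos and Slav\'ikov\'a \cite{GSl}. The largest space one could hope to use is $M_p$ itself. The resulting condition is necessary, but it is not sufficient when $p\neq2$ \cite{LMR}. Carbery \cite{Ca} and Seeger \cite{Se} discovered that it is very nearly sufficient.

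\begin{known}[\cite{Se}]\label{thmA}
Let $1<p<\infty$. If $\|\sigma(2^k\cdot)\wh\psi\|_{M_p}\le A$ and $\|\sigma(2^k\cdot)\wh\psi\|_{C^{n+1}}\le B$ for all $k\in\zz$, then
\[
\|\sigma\|_{M_p}\lesssim A\big(\log(2+B/A)\big)^{|1/p-1/2|}.
\]
\end{known}

Thus, apart from endpoints, linear theorems of H\"ormander type are statements about one annulus.

\medskip

Now let $m\ge2$, and let $\sigma$ be a bounded function of $\xi=(\xi_1,\dots,\xi_m)\in\rr^{mn}$. For $\vec f=(f_1,\dots,f_m)$ put
\[
T_\sigma\vec f(x):=\int_{\rr^{mn}}\sigma(\xi)\prod_{j=1}^m\wh{f_j}(\xi_j)\,e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\,d\xi .
\]
Throughout the paper
\[
0<p_1,\dots,p_m\le\infty,\qquad 1/p=1/p_1+\dots+1/p_m,\qquad p<\infty .
\]
We write $H^q$ for the real Hardy space, with $H^q=L^q$ for $1<q\le\infty$. The multiplier norm $\|\sigma\|_{\MM}=\|\sigma\|_{\MM(p_1,\dots,p_m)}$ is the least $C$ such that $\|T_\sigma\vec f\|_{L^p}\le C\prod_j\|f_j\|_{H^{p_j}}$ for Schwartz functions $f_j\in H^{p_j}$. Let $\Psi$ be the analogue of $\psi$ on $\rr^{mn}$, and set
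\[
\sigma_k:=\sigma(2^k\,\cdot)\wh\Psi .
\]

The theory starts with Coifman and Meyer \cite{CM}, Kenig and Stein \cite{KS}, and Grafakos and Torres \cite{GT}, who treated smooth $\sigma_k$. Sobolev conditions were introduced by Tomita \cite{To} and developed in \cite{GSi,LH}. Regularity below $mn/2$ was reached by wavelet methods in \cite{GHH,GHHP}. The starting point of this paper is the following Lorentz-Sobolev theorem of Grafakos and Park, who also asked what happens for other indices and for less smoothness.

\begin{known}[\cite{GP1}]\label{thmB}
Let $mn/2<s<mn$. If $(1/p_1,\dots,1/p_m)$ lies in the convex hull of the cube $(0,\frac{s}{mn})^m$ and the simplex $\{t_j>0,\ \sum_j t_j<1\}$, then $\|\sigma\|_\MM\lesssim\sup_k\|\sigma_k\|_{L^{mn/s,1}_s}$.
\end{known}

A second line of work \cite{MT,GMNT} uses the product Sobolev norms
\[
\|F\|_{L^r_{\vec s}}:=\big\|(I-\Delta_1)^{s_1/2}\cdots(I-\Delta_m)^{s_m/2}F\big\|_{L^r(\rr^{mn})},\qquad s_1,\dots,s_m\ge0,
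\]
and asks when
\begin{equation}\label{prodest}
\|\sigma\|_\MM\lesssim\sup_{k\in\zz}\|\sigma_k\|_{L^r_{\vec s}} .
\end{equation}

\begin{known}[\cite{GP2}]\label{thmC}
Let $1<r\le2$. Then \eqref{prodest} holds if and only if
\begin{equation}\label{GPcond}
s_1,\dots,s_m>n/r\quad\text{and}\quad\sum_{j\in J}(s_j/n-1/p_j)>-1/r'
\end{equation}
for all nonempty $J\subset\{1,\dots,m\}$. The conditions \eqref{GPcond} are also necessary for $2<r<\infty$.
\end{known}

The case $r>2$ is posed as an open problem in \cite{GP2}.

\medskip

Each of these theorems has its own argument for summing the dyadic pieces, tied to the function space at hand. To our knowledge, no multilinear form of Theorem \ref{thmA} has been available. The linear theory rests on $M_p=M_{p'}\subset M_2=L^\infty$, and there is no such description of multilinear multipliers at any indices. The closest results we know are those of Dosidis, Park and Slav\'ikov\'a \cite{DPS} and Haar \cite{Ha}. They concern the dilates of one integrable kernel, with $p\ge1$, and use a weighted $L^1$ norm of that kernel. For sparse bounds for multi-scale sums see \cite{BRS,CDY}.

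Our purpose is to prove the multilinear form of Theorem \ref{thmA}. Let
\[
\alpha_0:=\max(1,1/p)-\max(1/2,1/p),\qquad\alpha_j:=\min(1/p_j,1/2)\quad(1\le j\le m),
\]
and define
\[
\lambda:=\max(1,1/p)-\min_{0\le i<j\le m}(\alpha_i+\alpha_j).
\]
For $m=1$ this formula gives $|1/p-1/2|$. For $m=2$ and $p\ge1$ it gives $\max(1/p_1,1/p_2,1/p')$. Let $\mathcal A:=\{\xi\in\rr^{mn}:1/4\le|\xi|\le4\}$.

\begin{theorem}\label{main1}
There is an integer $D=D(m,n,p)$ with the following property. Suppose that $\sigma=\sum_{k\in\zz}\tau_k(2^{-k}\cdot)$, where the $\tau_k$ are supported in $\mathcal A$ and
\begin{equation}\label{AB}
\|\tau_k\|_\MM\le A,\qquad\|\tau_k\|_{C^D}\le B .
\end{equation}
\begin{enumerate}
\item If $p_1,\dots,p_m<\infty$, then $\|\sigma\|_\MM\lesssim A\big(\log(2+B/A)\big)^\lambda$.
\item If some $p_j=\infty$, then $\|\sigma\|_\MM\lesssim_\epsilon A(2+B/A)^\epsilon$ for every $\epsilon>0$.
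\end{enumerate}
\end{theorem}

Hypothesis and conclusion refer to the same indices. No pointwise, weighted or vector-valued bound is assumed for the pieces.

For rough symbols we measure regularity in the multiplier norm. Fix $\Theta\in C_c^\infty(\mathcal A)$ with $\Theta=1$ on $1/2\le|\xi|\le2$, and a smooth $\rho$ on $\rn$ with $\rho=1$ on $|y|\le1$ and $\rho=0$ on $|y|\ge2$. Put $\sigma_{k,0}:=0$ and
\[
\sigma_{k,N}:=\Theta\cdot\Big(\sigma_k^\vee(y)\prod_{j=1}^m\rho(2^{-N}y_j)\Big)^{\wedge}\quad(N\ge1),\qquad
\omega(N):=\sup_{k\in\zz}\|\sigma_k-\sigma_{k,N}\|_\MM .
\]
So $\sigma_{k,N}$ is a mollification of $\sigma_k$ at scale $2^{-N}$. The condition $\omega(0)<\infty$ is necessary for boundedness; see \eqref{smoothmult}. A logarithmic amount of smoothness makes it sufficient.

\begin{theorem}\label{main2}
Let $\sigma$ be a bounded function on $\rr^{mn}$.
\begin{enumerate}
\item If $p_1,\dots,p_m<\infty$ and $\gamma>\lambda$, then
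\begin{equation}\label{logH}
\|\sigma\|_\MM\lesssim\|\sigma\|_{L^\infty}+\sup_{N\ge0}\,(1+N)^\gamma\omega(N).
\end{equation}
If some $p_j=\infty$, the same holds with $2^{\epsilon N}$ in place of $(1+N)^\gamma$, for any $\epsilon>0$.
\item Suppose that $\omega(N)=O(2^{-\epsilon N})$ for some $\epsilon>0$ and one tuple of indices in $(1,\infty)$. Then the set of $(1/p_1,\dots,1/p_m)\in(0,1)^m$ with $\|\sigma\|_\MM<\infty$ has the same interior as the set of those with $\sup_k\|\sigma_k\|_\MM<\infty$.
\end{enumerate}
\end{theorem}

Part (2) determines the open range of boundedness of an individual operator from its pieces. In the linear case its hypothesis, taken at $p=2$, is uniform H\"older continuity of the pieces.

The exponent $\lambda$ cannot be lowered.

\begin{theorem}\label{main3}
Let $p_1,\dots,p_m<\infty$. There is $C$ such that for every integer $N\ge1$ some sequence $(\tau_k)$, supported in $\mathcal A$, satisfies \eqref{AB} with $A=C$ and $B=2^{CN}$, while $\|\sigma\|_\MM\ge N^\lambda/C$. Moreover, \eqref{logH} fails for $0\le\gamma<\lambda$.
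\end{theorem}

As an application we solve the problem left open by Theorem \ref{thmC}, including all boundary cases and infinite indices.

\begin{theorem}\label{main4}
Let $2<r<\infty$. Then \eqref{prodest} holds if and only if
\begin{equation}\label{cond}
\frac{s_j}n>\max\Big(\frac1r,\frac12-\frac1{p_j}\Big)\quad\text{and}\quad
\sum_{i\in J}\Big(\frac{s_i}n-\max\Big(\frac1{p_i},\frac12\Big)\Big)>-\frac12
\end{equation}
for all $1\le j\le m$ and all nonempty $J\subset\{1,\dots,m\}$.
\end{theorem}

In particular \eqref{GPcond} is not sufficient for $r>2$ in general. For $m=2$ and $p_1=p_2=2$ it reduces to $s_1,s_2>n/r$, whereas one also needs $s_1+s_2>n/2$.

The main new ingredient is Lemma \ref{key}, which takes the place of the inclusion $M_p\subset M_2$. It says that a norm inequality for a translation invariant operator on the torus improves to an inequality that is \emph{additive} in the inputs. Such inequalities can be summed over widely separated scales, at no cost, by martingale arguments. The lemma is proved with random translations, a device familiar from Stein's maximal principle \cite{St}. The logarithm comes only from blocks of about $\log(2+B/A)$ consecutive scales.

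\begin{remark}
Let $p\ge1$ and $1<p_j<\infty$, and let $\wh K$ be supported in $1/2\le|\xi|\le2$. Let $K_\nu$ be the part of $K$ where $2^\nu\le\log(e+|y|)<2^{\nu+1}$. Applying Theorem \ref{main1} to $\tau_k=\Theta\wh{K_\nu}$ and summing in $\nu$ gives
\[
\Big\|\sum_k\wh K(2^{-k}\cdot)\Big\|_\MM\lesssim\int|K(y)|\big(\log(e+|y|)\big)^\lambda dy .
\]
This is the multiplier criterion of \cite{DPS,Ha} for these indices. On the other hand, Theorem \ref{main2} requires some decay of $\omega$, so it does not contain the endpoint result in Theorem \ref{thmB}. We do not determine the optimal dependence on $B/A$ when some $p_j=\infty$.
\end{remark}

\section{Preliminaries: Inequalities for Hardy spaces and martingales}

Implicit constants depend only on $m$, $n$, the indices and fixed auxiliary functions.

\subsection{Hardy spaces}
Let $\psi_k:=2^{kn}\psi(2^k\cdot)$, and define the Schwartz functions $\phi_k$ by $\wh{\phi_k}=\sum_{i\le k}\wh{\psi_i}$ away from the origin. Fix $a>n/\min(1,p)$ and an integer $D>mn+ma+1$. We use Peetre's maximal functions
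\[
\mathfrak M_kg(x):=\sup_y\frac{|g(x-y)|}{(1+2^k|y|)^a},\qquad f_k^*:=\mathfrak M_k(\psi_k*f),\qquad f^\natural:=\sup_k\mathfrak M_k(\phi_k*f).
\]
The following facts are standard \cite{Gr,Tr}. For $p\le q<\infty$,
\begin{equation}\label{LP}
\|f\|_{H^q}\approx\Big\|\Big(\sum_k|\psi_k*f|^2\Big)^{1/2}\Big\|_q\approx\Big\|\Big(\sum_k(f_k^*)^2\Big)^{1/2}\Big\|_q\approx\|f^\natural\|_q .
\end{equation}
If $\wh{g_k}$ is supported where $|\xi|\approx2^k$, then finite sums satisfy
\begin{equation}\label{synth}
\Big\|\sum_kg_k\Big\|_q\lesssim\Big\|\sum_kg_k\Big\|_{H^q}\lesssim\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_q .
\end{equation}
If $\wh g$ is supported in $|\xi|\le2^{k+1}$, then
\begin{equation}\label{grad}
|g(w)|+2^{-k}|\nabla g(w)|\lesssim(1+2^k|w-x|)^a\,\mathfrak M_kg(x).
\end{equation}
From \eqref{LP} and Minkowski's inequality we get
\begin{equation}\label{besov}
\big\|\big(\|\psi_k*f\|_{H^q}\big)_k\big\|_{\ell^{\max(q,2)}}\lesssim\|f\|_{H^q},
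\end{equation}
which is also true for $q=\infty$. For a cube $Q$ of side $2^{-i}$ and $2\le q<\infty$,
\begin{equation}\label{carleson}
\int_Q\Big(\sum_{k\ge i}(f_k^*)^2\Big)^{q/2}dx\lesssim|Q|\,\|f\|_\infty^q .
\end{equation}
Indeed, \eqref{LP} applies to $f\one_{3Q}$, and the rest of $f$ contributes $O(2^{-(k-i)a}\|f\|_\infty)$ to $f_k^*$ on $Q$.

The quantity $\|\sigma\|_\MM^{\min(1,p)}$ is subadditive and invariant under dyadic dilations and modulations of $\sigma$. By Fatou's lemma it is lower semicontinuous under bounded almost everywhere convergence. Also
\begin{equation}\label{smoothmult}
\|\zeta\sigma\|_\MM\lesssim\|\sigma\|_\MM
\end{equation}
uniformly for $\zeta$ in bounded subsets of $C_c^\infty(\rr^{mn})$. To see this, write $\zeta$ as the product of $\prod_j\wh{\phi_c}(\xi_j)$, with $c$ large, and a Fourier series with rapidly decreasing coefficients.

For a smooth periodic function $U$ with mean value $\langle U\rangle$, set
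\[
\GG U:=\Big(|\langle U\rangle|^2+\sum_k|\psi_k*U|^2\Big)^{1/2}.
\]
The next lemma is a transference result of de Leeuw type. Here $\tn=\rn/\zz^n$, and $T_\tau$ acts on bounded functions through its integrable kernel $\tau^\vee$.

\begin{lemma}\label{transfer}
Let $\tau$ be a compactly supported $C^D$ symbol with values in a finite-dimensional Hilbert space. For $U_j\in C^\infty(\tn)$,
\[
\|T_\tau\vec U\|_{L^p(\tn)}\lesssim\|\tau\|_\MM\prod_{p_j<\infty}\|\GG U_j\|_{L^{p_j}(\tn)}\prod_{p_j=\infty}\|U_j\|_\infty ,
\]
with a constant independent of $\tau$ and of the Hilbert space.
\end{lemma}

\begin{proof}
We may assume that the $U_j$ are trigonometric polynomials. Choose a Schwartz function $\theta$ with $|\theta|\ge1$ on $[0,1]^n$ and $\wh\theta$ compactly supported away from $0$. Let $f_j=\theta(\epsilon\cdot)U_j$, with $1/\epsilon$ a large integer. Since $\tau^\vee$ has a finite first moment, $T_\tau\vec f=\theta(\epsilon\cdot)^mT_\tau\vec U+O(\epsilon)$ uniformly. Integrating over $[0,1/\epsilon]^n$ gives
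\[
\|T_\tau\vec U\|_{L^p(\tn)}\le\liminf_{\epsilon\to0}\epsilon^{n/p}\|T_\tau\vec f\|_p .
\]
For $k\le-3$ we have $\psi_k*f_j=\langle U_j\rangle\,\psi_k*(\theta(\epsilon\cdot))$. Only a fixed finite set of other $k$ contributes, and for these
\[
\psi_k*f_j(x)=\theta(\epsilon x)\,\psi_k*U_j(x)+O\big(\epsilon(1+\epsilon|x|)^{-M}\big)
\]
for every $M$. By \eqref{LP}, $\limsup\epsilon^{n/p_j}\|f_j\|_{H^{p_j}}\lesssim\|\GG U_j\|_{L^{p_j}(\tn)}$ if $p_j<\infty$. Finally $\|f_j\|_\infty\lesssim\|U_j\|_\infty$.
\end{proof}

\subsection{Adapted sequences}
Let $(\Omega,\mu)$ carry a finite increasing family of $\sigma$-algebras $\mathcal F_l$, on each of which $\mu$ is $\sigma$-finite. We assume that the conditional expectations $E_l$ are given by conditional distributions; in our applications they are explicit averages. A sequence $(X_l)$ is \emph{adapted} if $X_l$ is bounded and $\mathcal F_{l+1}$-measurable. For $0<q<\infty$ put
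\[
\Phi_q(t):=t^2\quad(0\le t\le1),\qquad\Phi_q(t):=t^q\quad(t\ge1),
\]
and
\[
s(X):=\Big(\sum_lE_l|X_l|^2\Big)^{1/2},\qquad d(X):=\Big(\sum_lE_l|X_l|^q\Big)^{1/q}.
\]
The next two lemmas belong to the theory of Burkholder--Rosenthal and decoupling inequalities \cite{Bu,Hi,KW}. We prove them in the form we need.

\begin{lemma}\label{input}
For a nonnegative adapted sequence $Y$ let
\[
\NN_q(Y):=\inf\Big\{t>0:\sum_lE_l\Phi_q(Y_l/t)\le1\Big\}.
\]
Then $\|\NN_q(Y)\|_q\lesssim\|(\sum_lY_l^2)^{1/2}\|_q$.
\end{lemma}

\begin{proof}
Let $S_l=(\sum_{i\le l}Y_i^2)^{1/2}$ and $S=\max_lS_l$. If $q\ge2$, then $\NN_q(Y)\lesssim s(Y)+d(Y)$. We have $\|d(Y)\|_q\le\|S\|_q$, and $\|s(Y)\|_q\lesssim\|S\|_q$ by the dual form of Doob's inequality.

If $q<2$, put $Y_l'=Y_l\one_{\{Y_l\le S_{l-1}\}}$ and $Y''=Y-Y'$. Since $\Phi_q(t)=\min(t^2,t^q)$, we have $\NN_q(Y)\lesssim s(Y')+d(Y'')$. Whenever $Y_l''\neq0$ we have $S_l^2\ge2S_{l-1}^2$. Hence $\sum_l(Y_l'')^q\lesssim S^q$, and $\|d(Y'')\|_q\lesssim\|S\|_q$. Also $\sum_l(Y'_l)^2\one_{\{S_{l-1}\le t\}}\le\min(S^2,2t^2)$, so
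\[
\mu(s(Y')>t)\le\mu(S>t)+t^{-2}\int\min(S^2,2t^2)\,d\mu .
\]
Integrating against $t^{q-1}dt$ gives $\|s(Y')\|_q\lesssim\|S\|_q$.
\end{proof}

\begin{lemma}\label{output}
Let $(X_l)$ be adapted and let $\Lambda\ge0$ be measurable. Suppose that, at every point and for every $t>\Lambda$,
\begin{equation}\label{series1}
\sum_lE_l\Phi_q(|X_l|/t)\le C_0 .
\end{equation}
Then $\|(\sum_l|X_l|^2)^{1/2}\|_q\lesssim_{C_0}\|\Lambda\|_q$. If the $X_l$ are scalar and, for the same $t$,
\begin{equation}\label{series2}
\sum_l\big|E_l\big(X_l\one_{\{|X_l|\le t\}}\big)\big|\le C_0t,
\end{equation}
then also $\|\sum_lX_l\|_q\lesssim_{C_0}\|\Lambda\|_q$.
\end{lemma}

\begin{proof}
It suffices to prove the second assertion. The first follows by applying it to $\pm|X_l|$, with independent signs adjoined to the filtration, and using Khintchine's inequality.

If $q\ge2$, the hypotheses give $s(X)+d(X)+\sum_l|E_lX_l|\lesssim\Lambda$. We conclude by Burkholder's inequality $\|\sum_l(X_l-E_lX_l)\|_q\lesssim\|s(X)\|_q+\|d(X)\|_q$; see \cite[Section 21]{Bu}.

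Let $q<2$ and fix $t>0$. Put $\bar X_l=X_l\one_{\{|X_l|\le t\}}$, $\varrho_l=E_l\min(|X_l|^2/t^2,1)$ and $P_l=\{\sum_{i\le l}\varrho_i\le C_0\}\in\mathcal F_l$. The set $\{\Lambda<t\}$ is contained in every $P_l$. By Chebyshev's inequality and orthogonality, each of the sets
\[
\bigcup_l\big(P_l\cap\{|X_l|>t\}\big),\qquad\Big\{\Big|\sum_l\one_{P_l}(\bar X_l-E_l\bar X_l)\Big|>t\Big\}
\]
has measure at most $\int\sum_l\one_{P_l}\varrho_l\,d\mu\le\int\min(C_0,\sum_l\varrho_l)\,d\mu$. Together with \eqref{series2} this gives
\[
\mu\Big(\Big|\sum_lX_l\Big|>(C_0+1)t\Big)\lesssim\mu(\Lambda\ge t)+\int_{\{\Lambda<t\}}\sum_l\varrho_l\,d\mu .
\]
Integrate against $t^{q-1}dt$. For the last term use
\[
\int_u^\infty t^{q-1}\min(v^2/t^2,1)\,dt\lesssim u^q\Phi_q(v/u)
\]
and \eqref{series1}, and let $u$ decrease to $\Lambda$.
\end{proof}

The last lemma is needed only for infinite indices.

\begin{lemma}\label{stop}
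Let $p<\wt p<\infty$ and $h\ge0$. Suppose that $F_i\ge0$ vanishes outside $\{h>2^i\}$ and $\|F_i\|_{\wt p}\le2^i\mu(h>2^i)^{1/\wt p}$ for all $i\in\zz$. Then $\|\sum_iF_i\|_p\lesssim\|h\|_p$.
\end{lemma}

\begin{proof}
Let $\delta=1-p/\wt p$ and $F=\sup_i2^{-i\delta}F_i$. Then $\sum_iF_i\lesssim h^\delta F$ and $\|F\|_{\wt p}^{\wt p}\le\sum_i2^{ip}\mu(h>2^i)\lesssim\|h\|_p^p$. Apply H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{main1}}

\subsection{An additive inequality on the torus}

\begin{lemma}\label{key}
Let $d\ge1$ and $0<q,q_1,\dots,q_d<\infty$, and let $\mathcal H$ be a Hilbert space. Let $\TT:C(\tn)^d\to C(\tn;\mathcal H)$ be a continuous $d$-linear map which commutes with simultaneous translations. Assume that
\[
\|\TT(U_1,\dots,U_d)\|_q\le\prod_{j=1}^d\|\GG U_j\|_{q_j}
\]
for smooth $U_j$. Let $u_1,\dots,u_d$ be smooth, let $v=\TT(u_1,\dots,u_d)$, and suppose that
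\[
\eta:=\sum_{j=1}^d\int_{\tn}\Phi_{q_j}(\GG u_j)\,dx\le d .
\]
Then
\[
\int_{\tn}\Phi_q(|v|)\,dx\lesssim\eta,\qquad\text{and, if }d\ge2,\qquad\Big|\int_{\{|v|\le1\}}v\,dx\Big|\lesssim\eta .
\]
The constants depend only on $d,q,q_1,\dots,q_d$.
\end{lemma}

\begin{proof}
We may assume $\eta>0$. Let $M=\lceil1/\eta\rceil$, so that $1\le M\eta\le d+1$. Let $x,y_1,\dots,y_M$ be independent and uniform on $\tn$. The variables $Z_i:=v(x+y_i)$ are independent and have the distribution of $v$. Put $S=(\sum_i|Z_i|^2)^{1/2}$. Put $\Sigma=\sum_iZ_i$ if $d\ge2$, and $\Sigma=0$ if $d=1$.

\smallskip
{\bf Step 1.} We claim that, outside a set of $y=(y_1,\dots,y_M)$ of probability at most $1/8$,
\begin{equation}\label{goody}
\int_{\tn}\big(S^q+|\Sigma|^q\big)\,dx\le C .
\end{equation}
Let
\[
U_j=\sum_{i=1}^M\varepsilon_{j,i}\,u_j(\cdot+y_i),
\]
with random signs chosen in one of two ways. In the first, all $\varepsilon_{j,i}$ are independent. In the second, used when $d\ge2$, the signs with $j<d$ are independent and $\varepsilon_{d,i}=\prod_{j<d}\varepsilon_{j,i}$.

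Either way, the signs $(\varepsilon_{j,i})_i$ are independent for each fixed $j$. Note that $\GG U(x)$ is the $\ell^2$ norm of a vector depending linearly on $U$. Hence the inequalities of H\"older, Minkowski and Khintchine give
\[
\EE_\varepsilon\|\TT\vec U\|_q^q\le\prod_j\big(\EE_\varepsilon\|\GG U_j\|_{q_j}^{dq}\big)^{1/d}\lesssim\prod_jb_j(y)^q,
\]
where $b_j(y):=\|(\sum_i\GG u_j(\cdot+y_i)^2)^{1/2}\|_{q_j}$. Apply Lemma \ref{output} to the independent variables $\GG u_j(x+y_i)$, with $\Lambda=1$ and $C_0=d+1$. It shows that $\EE_yb_j^{q_j}\lesssim1$. So $\prod_jb_j(y)\lesssim1$ with probability at least $7/8$.

For fixed $x$ and $y$, expand
\[
\TT\vec U(x)=\sum_{i_1,\dots,i_d}\varepsilon_{1,i_1}\cdots\varepsilon_{d,i_d}\,\TT\big(u_1(\cdot+y_{i_1}),\dots,u_d(\cdot+y_{i_d})\big)(x).
\]
By translation invariance, the coefficient with $i_1=\dots=i_d=i$ is $Z_i$. For the first choice of signs, orthogonality gives $\EE_\varepsilon|\TT\vec U(x)|^2\ge S^2$. For the second, $\EE_\varepsilon(\varepsilon_{1,i_1}\cdots\varepsilon_{d,i_d})$ is $1$ if all the $i_j$ agree and $0$ otherwise. Thus $\EE_\varepsilon\TT\vec U(x)=\Sigma$, and $\EE_\varepsilon|\TT\vec U(x)|^2\ge|\Sigma|^2$.

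In both cases $\TT\vec U(x)$ is a polynomial of degree at most $2d$ in independent signs, with coefficients in $\mathcal H$. Its $L^q$ and $L^2$ norms are comparable by Bonami's inequality \cite{Bo}. Integrating in $x$ proves \eqref{goody}.

\smallskip
{\bf Step 2.} By \eqref{goody} there is a constant $t\ge1$ such that, jointly in $(x,y)$,
\begin{equation}\label{tight}
\mathbb P(S\le t\text{ and }|\Sigma|\le t)\ge3/4 .
\end{equation}
Hence $(\EE e^{-|Z_1|^2})^M=\EE e^{-S^2}\ge\frac34e^{-t^2}$, which gives
\begin{equation}\label{small}
M\int_{\tn}\min(|v|^2,1)\,dx\lesssim1 .
\end{equation}
Next let $\Xi=M\int_{\{|v|>t\}}|v|^qdx$, and
\[
\varphi(y)=\int_{\tn}\sum_i|Z_i|^q\,\one\Big\{|Z_i|>t\ge\max_{i'\ne i}|Z_{i'}|\Big\}\,dx .
\]
For every $y$ we have $\varphi(y)\le\Xi$ and $\varphi(y)\le\int S^qdx$. Independence and \eqref{tight} give $\EE_y\varphi\ge\frac34\Xi$. By Step 1, $\frac34\Xi\le C+\frac18\Xi$, so $\Xi\lesssim1$. With \eqref{small} and $1/M\le\eta$, this proves the first assertion.

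\smallskip
{\bf Step 3.} Let $d\ge2$ and $\bar Z_i=Z_i\one_{\{|Z_i|\le t\}}$. The variance of $\sum_i\bar Z_i$ is $O(1)$ by \eqref{small}. On the event in \eqref{tight} this sum equals $\Sigma$ and has norm at most $t$. Therefore its mean $M\int_{\{|v|\le t\}}v\,dx$ is $O(1)$. By \eqref{small}, the set $\{1<|v|\le t\}$ contributes $O(1)$ to this mean. The second assertion follows.
\end{proof}

\subsection{Reduction to separated blocks}
We may assume that $A=1$ and that only finitely many $\tau_k$ are nonzero. Let $N=\lceil\log_2(2+B)\rceil$, and let $T_k$ be the operator with symbol $\tau_k(2^{-k}\cdot)$.

Put $\xi_0=\xi_1+\dots+\xi_m$. At each point of $\mathcal A$, at least two of $|\xi_0|,\dots,|\xi_m|$ are at least $1/(4m^{3/2})$. We use a smooth partition of unity and \eqref{smoothmult}, and relabel the inputs. This reduces matters to the following two cases, with a constant integer $k_0\ge2$.
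\begin{itemize}
\item[I.] $|\xi_0|,|\xi_1|\ge2^{-k_0}$ on the support of every $\tau_k$. We put $J_0=\{1\}$.
\item[II.] $|\xi_1|,|\xi_2|\ge2^{-k_0}$ on the support of every $\tau_k$. We put $J_0=\{1,2\}$.
\end{itemize}
For $j\in J_0$, the function $T_k\vec f$ does not change if $f_j$ is replaced by $\sum_{|i-k|\le k_0}\psi_i*f_j$.

Fix an integer $C_1\ge ma+k_0+3$, and put
\[
G=C_1N,\qquad L=2G+2N,\qquad I_l=\{k:lL+G\le k<lL+G+N\}.
\]
The integers split into $2C_1+2$ translates of $\bigcup_lI_l$. By dilation we may assume that $\tau_k=0$ outside this union. From now on $l$ runs over a finite interval.

In Case I let $\TT_l=(T_k)_{k\in I_l}$, with values in $\ell^2(I_l)$, and write $[X_l]=(\sum_l|X_l|^2)^{1/2}$. In Case II let $\TT_l=\sum_{k\in I_l}T_k$, and write $[X_l]=|\sum_lX_l|$. By \eqref{synth}, it suffices in both cases to estimate $\|[\TT_l\vec f\,]\|_p$.

A single block satisfies
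\begin{equation}\label{block}
\|\TT_l\vec f\|_p\lesssim N^\lambda\prod_j\|f_j\|_{H^{p_j}} .
\end{equation}
Indeed, the left side is at most the norm of $(\|T_k\vec f\|_p)_{k\in I_l}$ in $\ell^{\min(p,2)}$ in Case I, and in $\ell^{\min(p,1)}$ in Case II. By \eqref{AB}, \eqref{besov} and H\"older's inequality, we get the factors
\[
N^{\max(1/2,1/p)-\alpha_1}\qquad\text{and}\qquad N^{\max(1,1/p)-\alpha_1-\alpha_2}
\]
respectively. Both are at most $N^\lambda$.

Let $\kappa_l=lL+G+N+k_0$, and define
\[
g_{j,l}=\sum_{k=lL+G-k_0}^{\kappa_l}\psi_k*f_j\quad(j\in J_0),\qquad g_{j,l}=\phi_{\kappa_l}*f_j\quad(j\notin J_0).
\]
Then $\TT_l\vec f=\TT_l(g_{1,l},\dots,g_{m,l})$. We also put
\[
g_{j,l}^*=\mathfrak M_{\kappa_l}g_{j,l},\qquad Y_{j,l}=\Big(\sum_{k\le\kappa_l}\min(1,2^{k-lL})\,\big((f_j)_k^*\big)^2\Big)^{1/2}.
\]
The definitions give
\begin{equation}\label{Ybounds}
\sum_lY_{j,l}^2\lesssim\sum_k\big((f_j)^*_k\big)^2,\qquad g^*_{j,l}\lesssim N^{1/2}Y_{j,l}\ \ (j\in J_0),\qquad g_{j,l}^*\le f_j^\natural\ \ (j\notin J_0).
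\end{equation}

\subsection{Reduction to periodic functions}
For $\beta\in\{0,1/3\}^n$ consider the partitions
\[
\DD_l=\big\{2^{-lL}(\nu+\beta+[0,1)^n):\nu\in\zz^n\big\}.
\]
They are nested, because $L$ is even and so $2^L\equiv1\pmod3$. Choose $\chi^\beta\in C_c^\infty((0,1)^n)$ with $\sum_{\beta,\nu}\chi^\beta(\cdot-\nu-\beta)=1$. Fix $\beta$, and choose $\wt\chi\in C_c^\infty((0,1)^n)$ equal to $1$ near the support of $\chi^\beta$.

For $Q=x_Q+2^{-lL}[0,1)^n\in\DD_l$, let $\chi_Q$ and $\wt\chi_Q$ be the copies of $\chi^\beta$ and $\wt\chi$ on $Q$. Let $\chi_l=\sum_{Q\in\DD_l}\chi_Q$. Since there are only $2^n$ values of $\beta$, it suffices to estimate $[\chi_l\TT_l\vec f\,]$.

For $Q\in\DD_l$ put $c_{j,Q}=0$ if $j\in J_0$, and $c_{j,Q}=\phi_{lL}*f_j(x_Q)$ otherwise. Let $u_{j,Q}$ be the smooth $2^{-lL}\zz^n$-periodic functions given on $Q$ by
\[
u_{1,Q}=\chi_Q\,g_{1,l},\qquad u_{j,Q}=\wt\chi_Q\,(g_{j,l}-c_{j,Q})\quad(j\ge2).
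\]
Define $V_l$ and $W_{j,l}$ on $\rn$ by setting, on each $Q\in\DD_l$,
\[
V_l=\TT_l(c_{1,Q}+u_{1,Q},\dots,c_{m,Q}+u_{m,Q}),\qquad W_{j,l}=\GG u_{j,Q}.
\]
Write $Q_l(x)$ for the cube of $\DD_l$ containing $x$.

\begin{lemma}\label{periodize}
If $z\in Q_{l+1}(x)$, then
\begin{equation}\label{error}
\big|V_l(z)-\chi_l(x)\TT_l\vec f(x)\big|\lesssim2^{-N}\prod_{j=1}^mg^*_{j,l}(x)
\end{equation}
and
\begin{equation}\label{WY}
W_{j,l}(z)\lesssim Y_{j,l}(x).
\end{equation}
\end{lemma}

\begin{proof}
By dilation take $l=0$. Write $Q=Q_0(x)$ and $\kappa=\kappa_0$, and drop the indices $l$ and $Q$ from $g,c,u$. Note that $2^\kappa|z-x|\lesssim2^{-G}$. We claim that for $y\in\rr^{mn}$
\begin{multline}\label{compare}
\Big|\prod_j(c_j+u_j)(z-y_j)-\chi_Q(x)\prod_jg_j(x-y_j)\Big|\\
\lesssim\big(|y|+2^{-G}\big)(1+2^\kappa|y|)^{ma}\prod_jg_j^*(x).
\end{multline}
If $|y|$ is less than a small constant, the first product equals $\chi_Q(z-y_1)\prod_jg_j(z-y_j)$ by the choice of the cutoffs. Then \eqref{compare} follows from \eqref{grad} and the mean value theorem. For other $y$ we bound the two products separately. Since $c_j$ is $0$ or $\phi_0*g_j(x_Q)$, we have $\|c_j+u_j\|_\infty\lesssim2^{\kappa a}g_j^*(x)$, and \eqref{compare} follows again.

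For $k\in I_0$ the kernel of $T_k$ is $O(2^N2^{kmn}(1+2^k|y|)^{-D})$. Moreover $2^{-k}\le2^{-G}$ and $2^\kappa\lesssim2^{N+k}$. Integrating \eqref{compare} against these $N$ kernels gives a factor $N2^{N+maN-G}\le2^{-N}$. This proves \eqref{error}.

To prove \eqref{WY}, fix $j$ and write $f=f_j$. On $Q$, the function $u_j$ is a sum of terms $\zeta h_k$ with $k\le\kappa$. Here $\zeta$ is $\chi_Q$ or $\wt\chi_Q$, and
\[
h_k=\psi_k*f\quad(k>0),\qquad h_k=\psi_k*f-\psi_k*f(x_Q)\quad(k\le0).
\]
Let $H_k$ be the periodization of $\zeta h_k$. The nontrivial integer translates of the support of $\zeta$ are at distance $\gtrsim1$ from $z$. Hence \eqref{grad} gives
\[
|\nabla H_k(w)|\lesssim2^k(1+2^k|w-z|)^af_k^*(z)\qquad(w\in\rn).
\]
As $\psi$ has mean zero, $|\psi_i*H_k(z)|\lesssim2^{k-i}f_k^*(z)$ for $i\ge k-3$. For $k\le0$ we also have $|\langle H_k\rangle|\lesssim2^kf_k^*(z)$.

For $k>0$ and $|\nu|\le2^{k-3}$, consider the Fourier coefficient $\int\zeta(w)e^{-2\pi i\nu\cdot w}h_k(w)\,dw$. We may replace $\zeta(w)e^{-2\pi i\nu\cdot w}$ by its smooth projection to the frequencies $2^{k-2}\le|\xi|\le2^{k+2}$. That projection is $O(2^{-kM}(1+|w-z|)^{-M})$ for every $M$. So these coefficients are $O(2^{-kM}f_k^*(z))$ for every $M$. This controls $\langle H_k\rangle$, and also $\psi_i*H_k$ for $i\le k-4$.

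Altogether,
\[
|\langle H_k\rangle|\lesssim2^{-|k|}f_k^*(z),\qquad|\psi_i*H_k(z)|\lesssim2^{-|i-k|}f_k^*(z),
\]
and $\psi_i*H_k=0$ for $i\le-2$. The Cauchy--Schwarz inequality gives $\GG u_j(z)\lesssim Y_{j,0}(z)$. Finally $Y_{j,0}(z)\approx Y_{j,0}(x)$, since $2^\kappa|z-x|\lesssim1$.
\end{proof}

We now introduce a filtration. Let $\Omega=\rn\times\prod_l[0,1)^n$, with Lebesgue measure and points $(x,(w_l)_l)$. Put
\[
z_l=x_{Q_{l+1}(x)}+2^{-(l+1)L}w_l\in Q_{l+1}(x).
\]
Let $\mathcal F_l$ be generated by $Q_l(x)$ and the $w_i$ with $i<l$. Then $z_l$ is $\mathcal F_{l+1}$-measurable, and given $\mathcal F_l$ it is uniform on $Q_l(x)$. Thus
\[
X_l:=V_l(z_l)\qquad\text{and}\qquad W_{j,l}(z_l)
\]
are adapted sequences, and their conditional expectations are averages over $Q_l(x)$. By \eqref{error},
\begin{equation}\label{errorsum}
[\chi_l\TT_l\vec f-X_l]\lesssim2^{-N}\prod_{j\in J_0}\Big(\sum_l(g_{j,l}^*)^2\Big)^{1/2}\prod_{j\notin J_0}\sup_lg^*_{j,l}.
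\end{equation}
The same holds with $l$ restricted to any subset.

\subsection{The case $0<p_1,\dots,p_m<\infty$}\label{finitecase}
By \eqref{Ybounds}, \eqref{LP} and H\"older's inequality, the right side of \eqref{errorsum} has $L^p$ norm $\lesssim\prod_j\|f_j\|_{H^{p_j}}$. It remains to estimate $[X_l]$. Define
\begin{equation}\label{Lambda}
\Lambda_j(x)=\NN_{p_j}\big((W_{j,l}(z_l))_l\big)+\sup_l|c_{j,Q_l(x)}| .
\end{equation}
The last term is $\lesssim f_j^\natural(x)$. So Lemma \ref{input}, \eqref{WY}, \eqref{Ybounds} and \eqref{LP} give $\|\Lambda_j\|_{p_j}\lesssim\|f_j\|_{H^{p_j}}$.

By multilinearity $V_l=\sum_{J\supset J_0}V_l^J$, where on $Q\in\DD_l$
\[
V_l^J=\Big(\prod_{j\notin J}c_{j,Q}\Big)\,\TT_l^J\big((u_{j,Q})_{j\in J}\big).
\]
Here $\TT_l^J$ is $\TT_l$ with the constant function $1$ in the entries outside $J$. Identify $Q$ with $\tn$ by a dyadic dilation. Since $\GG1=1$, Lemma \ref{transfer} and \eqref{block} show that $\TT_l^J/A_N$ satisfies the hypothesis of Lemma \ref{key}, with indices $p$ and $(p_j)_{j\in J}$ and with $A_N=CN^\lambda$.

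Fix $x$ and $t>A_N\prod_j\Lambda_j(x)$. Write $t=A_Nt_1\cdots t_m$ with $t_j>\Lambda_j(x)$. For each $l$, with $Q=Q_l(x)$, apply Lemma \ref{key} to the functions $u_{j,Q}/t_j$, $j\in J$, and the operator
\[
A_N^{-1}\Big(\prod_{j\notin J}\frac{c_{j,Q}}{t_j}\Big)\TT_l^J .
\]
The output is $v=V_l^J/t$. The corresponding numbers
\[
\eta_l=\sum_{j\in J}\frac1{|Q|}\int_Q\Phi_{p_j}(W_{j,l}/t_j)
\]
satisfy $\sum_l\eta_l\le|J|$ by \eqref{Lambda}. Now sum the conclusions of Lemma \ref{key} over $l$. We obtain \eqref{series1} for the sequence $V_l^J(z_l)$, with $q=p$ and $\Lambda=A_N\prod_j\Lambda_j$. In Case II we have $|J|\ge2$, and we obtain \eqref{series2} as well. Lemma \ref{output} yields
\[
\|[X_l]\|_p\lesssim A_N\Big\|\prod_j\Lambda_j\Big\|_p\lesssim N^\lambda\prod_j\|f_j\|_{H^{p_j}} .
\]
This proves part (1).

\subsection{The case where some $p_j=\infty$}
Let $J_\infty=\{j:p_j=\infty\}$, and normalize $\|f_j\|_{H^{p_j}}=1$ for all $j$. Take $q$ large and define $\wt p$ by $1/\wt p=1/p-1/q$. We may assume $q\ge\max(2,m\wt p)$.

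After the identification of $Q$ with $\tn$, the operator $\TT_l$ involves only frequencies $O(2^L)$. Bernstein's inequality and the Littlewood--Paley theorem give
\[
\|\TT_l\vec U\|_{\wt p}\lesssim2^{Ln/q}\|\TT_l\vec U\|_p,\qquad\|\phi_L*U\|_\infty\lesssim2^{Ln/q}\|\GG U\|_q .
\]
So Lemma \ref{key} applies to $\TT_l^J/A_N$ with $\wt p$ in place of $p$, with $q$ in place of each infinite index, and with $A_N=CN^\lambda2^{(m+1)Ln/q}$. For large $q$ we have $A_N\lesssim2^{\epsilon N}$.

Let $h_l=\prod_{j\notin J_\infty}\Lambda_j^{(l)}$, where $\Lambda_j^{(l)}$ is defined by \eqref{Lambda} using only the indices up to $l$. Then $h_l$ is constant on the cubes of $\DD_l$ and nondecreasing in $l$. The function $h=\max_lh_l$ satisfies $\|h\|_p\lesssim1$, and $X_l=0$ where $h_l=0$. Therefore
\[
[X_l]\le\sum_{i\in\zz}F_i,\qquad F_i:=\big[X_l\one_{\{2^i<h_l\le2^{i+1}\}}\big].
\]
The argument of Section \ref{finitecase}, applied to this restricted sequence, gives
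\[
\|F_i\|_{\wt p}\lesssim A_N2^i\Big\|\one_{\{h>2^i\}}\prod_{j\in J_\infty}\Big(1+\NN_q\big((W_{j,l}(z_l)\one_{\{h_l>2^i\}})_l\big)\Big)\Big\|_{\wt p}.
\]
By \eqref{carleson},
\begin{equation}\label{Ycarl}
\int_Q\Big(\sum_{l'\ge l}Y_{j,l'}^2\Big)^{q/2}dx\lesssim|Q|\qquad(Q\in\DD_l,\ j\in J_\infty).
\end{equation}
The set $\{h>2^i\}$ is a disjoint union of cubes $Q\in\DD_l$ on which $l$ is the first index with $h_l>2^i$. By Lemma \ref{input}, \eqref{WY} and \eqref{Ycarl}, each $\NN_q$ above has $L^q$ norm $\lesssim|\{h>2^i\}|^{1/q}$. H\"older's inequality gives $\|F_i\|_{\wt p}\lesssim A_N2^i|\{h>2^i\}|^{1/\wt p}$. Lemma \ref{stop} then gives $\|[X_l]\|_p\lesssim A_N$.

It remains to treat the error \eqref{errorsum}. Replace $g^*_{j,l}$ by its supremum over $Q_{l+1}(x)$, which is comparable to it. Let $h_l'$ be the product of the factors with $j\notin J_\infty$ on the right of \eqref{errorsum}, using only the indices up to $l$. It is constant on the cubes of $\DD_{l+1}$ and nondecreasing in $l$, and $h'=\max_lh_l'$ satisfies $\|h'\|_p\lesssim N$. Since $g_{j,l}^*\lesssim1$ for $j\in J_\infty$, the part of the error with $2^i<h_l'\le2^{i+1}$ is
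\[
\lesssim2^{-N}2^i\,\one_{\{h'>2^i\}}\prod_{j\in J_0\cap J_\infty}\Big(\sum_{l:\,h'_l>2^i}(g_{j,l}^*)^2\Big)^{1/2}.
\]
On a cube of $\DD_{l+1}$ where $l$ is the first index with $h_l'>2^i$, the inner sum is $\lesssim1+N\sum_{l'>l}Y_{j,l'}^2$. By \eqref{Ycarl}, this part of the error has $L^{\wt p}$ norm $\lesssim N2^{-N}2^i|\{h'>2^i\}|^{1/\wt p}$. By Lemma \ref{stop} the whole error has $L^p$ norm $\lesssim N^22^{-N}\lesssim1$. This proves part (2). \qed

\section{Proof of Theorem \ref{main2}}

For part (1), normalize the right side of \eqref{logH} to be $1$. Let $N_0=0$ and $N_\nu=2^\nu$ for $\nu\ge1$. The functions $\tau_k^\nu=\sigma_{k,N_{\nu+1}}-\sigma_{k,N_\nu}$ are supported in $\mathcal A$. They satisfy \eqref{AB} with $A\approx2^{-\nu\gamma}$ and $B\approx2^{DN_{\nu+1}}$. Theorem \ref{main1}(1) gives
\[
\Big\|\sum_k\tau_k^\nu(2^{-k}\cdot)\Big\|_\MM\lesssim2^{-\nu(\gamma-\lambda)} .
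\]
Since $\sigma_{k,N}\to\sigma_k$ boundedly and almost everywhere, we may sum in $\nu$ to get \eqref{logH}. If some $p_j=\infty$, we have $A\approx2^{-\epsilon N_\nu}$ instead, and we use Theorem \ref{main1}(2) with a sufficiently small exponent.

For part (2), we first show that
\begin{equation}\label{trunc}
\omega(N)\lesssim\omega(0)\qquad\text{if }1<p_1,\dots,p_m<\infty .
\end{equation}
Tile $\rn$ by cubes $Q$ of side $R=2^N$. For $x\in Q$,
\[
\rho\big((x-w)/R\big)=\one_{5Q}(w)\sum_{\nu\in\zz^n}c_\nu\,e^{2\pi i\nu\cdot(x-w)/(10R)},
\]
with rapidly decreasing $c_\nu$ independent of $R$. So on $Q$ the operator with kernel $\sigma_k^\vee(y)\prod_j\rho(y_j/R)$ is a rapidly convergent sum of modulations of $T_{\sigma_k}$, applied to modulations of the $f_j\one_{5Q}$. The bound for $T_{\sigma_k}$ extends to these inputs because $\sigma_k^\vee\in L^2$. Hence the $L^p(Q)$ norm of the output is $\lesssim\omega(0)\prod_j\|f_j\|_{L^{p_j}(5Q)}$. Summing over $Q$ by H\"older's inequality and using \eqref{smoothmult}, we obtain \eqref{trunc}.

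Let $\mathcal R$ and $\mathcal R_{\rm loc}$ be the two sets in the statement. By \eqref{smoothmult}, $\mathcal R\subset\mathcal R_{\rm loc}$. Let $t^0$ be the point at which $\omega$ decays exponentially, and let $t$ be interior to $\mathcal R_{\rm loc}$. Then $t=\vartheta t^0+(1-\vartheta)t^1$ for some $t^1\in\mathcal R_{\rm loc}$ and $0<\vartheta<1$. By \eqref{trunc}, $\omega$ is bounded at $t^1$. Multilinear Riesz--Thorin interpolation, which allows target indices below $1$ \cite[Section 7.2]{Gr}, shows that $\omega(N)=O(2^{-\vartheta\epsilon N})$ at $t$. By part (1), $t\in\mathcal R$. \qed

\section{Proof of Theorem \ref{main3}}

The examples are built from translation operators, as in \cite{DPS}. After relabeling, the minimum in the definition of $\lambda$ is attained at $(0,1)$ or at $(1,2)$. In the first case let $J_0=\{1\}$ and $v_1=e_1$. In the second let $J_0=\{1,2\}$ and $v_1=-v_2=e_1$. Put $v_j=0$ for the other $j\geq1$, and $v_0=v_1+\dots+v_m$.

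Let $\delta=1/(100m)$. Choose a Schwartz function $\theta$ with $|\theta|\ge1$ on $[0,1]^n$ and $\wh\theta$ compactly supported in $0<|\xi|\le\delta$. Let $C_2$ be a large constant. For $1\le k\le N$, put $b_{j,k}=C_2ke_1$ if $j\in J_0$ and $p_j>2$, and $b_{j,k}=0$ for the other $j\ge1$. Take either $b_{0,k}=0$ for all $k$, or $b_{0,k}=C_2ke_1$ for all $k$. Define
\[
\tau_k(\xi)=\prod_{j=1}^m\rho\Big(\frac{\xi_j-v_j}\delta\Big)e^{2\pi i2^k(b_{j,k}-b_{0,k})\cdot\xi_j}\qquad(1\le k\le N),
\]
and $\tau_k=0$ for other $k$. These are modulations of one function in $C_c^\infty(\mathcal A)$. So \eqref{AB} holds with $A\lesssim1$ and $B\le2^{CN}$.

Let $f_j=\theta$ for $j\notin J_0$, and
\[
f_j(x)=\sum_{k=1}^Ne^{2\pi i2^kv_j\cdot(x-b_{j,k})}\theta(x-b_{j,k})\qquad(j\in J_0).
\]
By \eqref{synth}, $\|f_j\|_{H^{p_j}}\lesssim N^{\alpha_j}$ for $j\in J_0$. Direct computation gives
\[
T_\sigma\vec f(x)=\sum_{k=1}^Ne^{2\pi i2^kv_0\cdot(x-b_{0,k})}\theta(x-b_{0,k})^m .
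\]
If $b_{0,k}=C_2ke_1$, this has $L^p$ norm $\gtrsim N^{1/p}$. If $b_{0,k}=0$, its norm is $\gtrsim N^{1/2}$ in the first case, by Zygmund's theorem on lacunary series. It is $\gtrsim N$ in the second case, where $v_0=0$. Taking the better choice of $b_{0,k}$ gives $\|\sigma\|_\MM\gtrsim N^\lambda$.

Each $\sigma_k$ is a sum of boundedly many terms $e^{2\pi ib\cdot\xi}\zeta(\xi)$, with $|b|\le2^{CN}$ and $\zeta$ in a bounded subset of $C_c^\infty$. The kernel of such a term is a translated Schwartz function. It follows that $\sigma_k-\sigma_{k,N'}$ has the same form, with an extra factor $2^{-N'}$ once $N'>CN+2$. Hence the right side of \eqref{logH} is $O(N^\gamma)$, and \eqref{logH} forces $\gamma\ge\lambda$. \qed

\section{Proof of Theorem \ref{main4}}

In this section $\Gamma$ is a Schwartz function on $\rr^{mn}$ which has no zeros in a fixed large ball and whose inverse Fourier transform is supported in the unit ball.

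\subsection{Sufficiency}
Put $\bar t_j=\max(1/p_j,1/2)$ and $\delta=1/2-1/r>0$. Let $\delta_j=0$ if $s_j/n>\bar t_j$. Otherwise let $\delta_j$ be slightly larger than $\bar t_j-s_j/n$. By \eqref{cond} we can arrange that
\begin{equation}\label{deltas}
\frac{s_j}n>\bar t_j-\delta_j,\qquad0\le\delta_j\le\frac1{p_j},\qquad\delta_j<\bar t_j-\frac1r,\qquad\sum_j\delta_j\le\frac12 .
\end{equation}
Let $\|g\|_{\ell^qL^\infty}$ be the $\ell^q$ norm of the suprema of $|g|$ over the unit lattice cubes. The decomposition of the symbol in the next proof is a relative of the row and column splittings in \cite{GHH,GHHP}.

\begin{lemma}\label{single}
Let $\tau\in L^r(\rr^{mn})$ be supported in a product $P_1\times\dots\times P_m$ of unit cubes. Let $R_1,\dots,R_m$ be positive integers, and
\[
T\vec g(x)=\int_{\rr^{mn}}\tau^\vee(y)\prod_{j=1}^m\rho(y_j/R_j)\,g_j(x-y_j)\,dy .
\]
Then
\[
\|T\vec g\|_p\lesssim\|\tau\|_r\prod_jR_j^{n(\bar t_j-\delta_j)}\|g_j\|_{\ell^{p_j}L^\infty}.
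\]
\end{lemma}

\begin{proof}
Let $\|\tau\|_r=1$, and let $F_j(\xi_j)$ be the integral of $|\tau|^r$ over all variables except $\xi_j$. For $\mu=(\mu_1,\dots,\mu_m)\in\{0,1,2,\dots\}^m$, let $\tau_\mu$ be the restriction of $\tau$ to the product of the sets
\[
E_{j,\mu_j}=\{\xi_j\in P_j:2^{\mu_j}\le1+F_j(\xi_j)<2^{\mu_j+1}\}.
\]
Let $T_\mu$ be the corresponding operator, and write $|\mu|=\sum_j\mu_j$. Since $|E_{j,\mu_j}|\lesssim2^{-\mu_j}$, H\"older's inequality gives
\begin{equation}\label{slices}
\|\tau_\mu\|_2\lesssim2^{-\delta|\mu|},\qquad\|\tau_\mu(\xi_j,\cdot)\|_{L^2(\rr^{(m-1)n})}\lesssim2^{\mu_j/2-\delta|\mu|}\one_{E_{j,\mu_j}}(\xi_j).
\end{equation}
Define
\[
b_j[g](x)=2^{\delta|\mu|}\Big\|\int\tau_\mu^\vee(y)\rho(y_j/R_j)g(x-y_j)\,dy_j\Big\|_{L^2(\rr^{(m-1)n})},
\]
where the norm is taken in the variables $y_i$, $i\ne j$. The cutoff convolves $\tau_\mu$ in $\xi_j$ with a function of bounded $L^1$ norm. So \eqref{slices}, Plancherel's theorem, and the inequalities of H\"older and Hausdorff--Young give
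\begin{equation}\label{bj}
\|b_j[g]\|_2\lesssim2^{\mu_j(1-1/q)}\|g\|_q\qquad(1\le q\le2).
\end{equation}

By the Cauchy--Schwarz inequality, $2^{\delta|\mu|}|T_\mu\vec g(x)|$ is $\lesssim\prod_i\|g_i\|_2$. For each $j$ it is also $\lesssim b_j[g_j](x)\prod_{i\ne j}\|g_i\|_2$. The geometric mean of these bounds, with weights $1-2\sum_j\delta_j$ and $2\delta_j$, gives
\begin{equation}\label{pointwise}
|T_\mu\vec g(x)|\lesssim2^{-\delta|\mu|}\prod_jB_j[g_j](x),\qquad B_j[g]:=b_j[g]^{2\delta_j}\|g\|_2^{1-2\delta_j}.
\end{equation}
Let $Q$ be a cube of side $R_j$. Since $\delta_j\le1/p_j$, H\"older's inequality and \eqref{bj} give
\begin{equation}\label{Bj}
\|B_j[g]\|_{L^{p_j}(Q)}\lesssim R_j^{n(1/p_j-\delta_j)}2^{w_j\mu_j}\|g\|_q^{2\delta_j}\|g\|_2^{1-2\delta_j},
\end{equation}
where $w_j=2\delta_j(1-1/q)$. By the choice of $q\in[1,2]$, we can make $w_j$ any number in $[0,\delta_j]$.

For each $j$, tile $\rn$ by lattice cubes $Q$ of side $R_j$. For $x\in Q$, the value $T_\mu\vec g(x)$ depends on $g_j$ only through $g_j\one_{5Q}$. Put $\gamma_Q=\|g_j\one_{5Q}\|_{\ell^{p_j}L^\infty}$. We define a function $\mathcal B_j$ on each $Q$ as follows.

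If $p_j\ge2$, let $\mathcal B_j=B_j[g_j\one_{5Q}]$ and take $q=2$. Then $w_j=\delta_j<\delta$ by \eqref{deltas}, and $\|g_j\one_{5Q}\|_2\lesssim R_j^{n(1/2-1/p_j)}\gamma_Q$.

If $p_j<2$, write $g_j\one_{5Q}=\sum_{i\ge0}g^i$. Here $g^i$ is the restriction to those unit cubes on which the supremum of $|g_j|$ lies in $(2^{-i-1}\gamma_Q,2^{-i}\gamma_Q]$. Let $\mathcal B_j=\sum_iB_j[g^i]$. There are $O(2^{ip_j})$ such unit cubes, so
\[
\|g^i\|_q^{2\delta_j}\|g^i\|_2^{1-2\delta_j}\lesssim\gamma_Q\,2^{-i}\,2^{ip_j(1/2+\delta_j-w_j)} .
\]
By \eqref{deltas}, $\delta_j+1/2-1/p_j<\min(\delta,\delta_j)$. So we can choose $w_j\in[0,\delta_j]$ with $\delta_j+1/2-1/p_j<w_j<\delta$. The last bound then decays geometrically in $i$.

In both cases, summing \eqref{Bj} over the cubes $Q$ gives
\[
\|\mathcal B_j\|_{p_j}\lesssim R_j^{n(\bar t_j-\delta_j)}2^{w_j\mu_j}\|g_j\|_{\ell^{p_j}L^\infty},\qquad w_j<\delta .
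\]
By \eqref{pointwise} and multilinearity, $|T_\mu\vec g|\lesssim2^{-\delta|\mu|}\prod_j\mathcal B_j$. Apply H\"older's inequality and sum in $\mu$.
\end{proof}

Now suppose that $\sup_k\|\sigma_k\|_{L^r_{\vec s}}\le1$. Let $\rho^0=\rho$ and $\rho^i=\rho(2^{-i}\cdot)-\rho(2^{1-i}\cdot)$ for $i\ge1$. For $\ell=(\ell_1,\dots,\ell_m)$, let $\sigma_k^\ell$ be the symbol with kernel $\sigma_k^\vee(y)\prod_j\rho^{\ell_j}(y_j)$. Then $\|\sigma_k^\ell\|_r\lesssim\prod_j2^{-s_j\ell_j}$. Since $s_j>n/r$, Bernstein's inequality shows that $\sum_\ell\sigma_k^\ell$ converges uniformly and that $\|\sigma\|_\infty\lesssim1$.

The kernel of $\Gamma\sigma_k^\ell$ is supported where $|y_j|\le R_j:=2^{\ell_j+2}$. So it is unchanged by the cutoffs in Lemma \ref{single}. Apply that lemma to the restrictions of $\Gamma\sigma_k^\ell$ to unit cubes, and sum using the decay of $\Gamma$. Take $g_j=\phi_2*f_j$, for which $\|g_j\|_{\ell^{p_j}L^\infty}\lesssim\|f_j\|_{H^{p_j}}$. Then use \eqref{smoothmult} with $\zeta=\Theta/\Gamma$. The result is
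\[
\|\Theta\sigma_k^\ell\|_\MM\lesssim\prod_j2^{-\ell_j(s_j-n(\bar t_j-\delta_j))}.
\]
We have $\sigma_k=\sum_\ell\Theta\sigma_k^\ell$. For $N\ge1$, the difference $\sigma_k-\sigma_{k,N}$ is the part of this sum with $\max_j\ell_j>N$. By \eqref{deltas}, $\omega(N)\lesssim2^{-\epsilon N}$ for some $\epsilon>0$. Theorem \ref{main2}(1) now gives \eqref{prodest}.

\subsection{Necessity}
Assume \eqref{prodest}. By the last sentence of Theorem \ref{thmC}, $s_j>n/r$ for all $j$. For the remaining conditions we superpose many scales of oscillation in one annulus, as Slav\'ikov\'a \cite{Sl} did in the linear case. Our building blocks are of Rudin--Shapiro type.

\smallskip
{\bf Step 1: a discrete inequality.} For a trigonometric polynomial $\mathsf m(\xi)=\sum_{y\in\zz^{mn}}c(y)e^{-2\pi iy\cdot\xi}$ and finitely supported $F_j$ on $\zz^n$, let
\[
T_{\mathsf m}\vec F(x)=\sum_yc(y)\prod_jF_j(x-y_j).
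\]
We claim that
\begin{equation}\label{discrete}
\|T_{\mathsf m}\vec F\|_{\ell^p}\lesssim\|\Gamma\mathsf m\|_{L^r_{\vec s}}\prod_j\|F_j\|_{\ell^{p_j}} .
\end{equation}
Choose $\wh\theta\in C_c^\infty(\rn\setminus\{0\})$ whose integer translates sum to $1$. Then $f_j=\sum_\nu F_j(\nu)\theta(\cdot-\nu)$ equals $F_j$ on $\zz^n$, and $\|f_j\|_{H^{p_j}}\lesssim\|F_j\|_{\ell^{p_j}}$. Let $\sigma=\zeta\mathsf m$, where $\zeta\in C_c^\infty(\rr^{mn}\setminus\{0\})$ equals $1$ on $(\operatorname{supp}\wh\theta)^m$. Fixed dilations and smooth cutoffs are bounded on $L^r_{\vec s}$, so $\sup_k\|\sigma_k\|_{L^r_{\vec s}}\lesssim\|\Gamma\mathsf m\|_{L^r_{\vec s}}$. The function $T_\sigma\vec f$ has spectrum in a fixed ball and equals $T_{\mathsf m}\vec F$ on $\zz^n$. The Plancherel--P\'olya inequality gives \eqref{discrete}.

Fix a nonempty $J$. Put $s_J=\sum_{j\in J}s_j>0$, $d=|J|$ and $b=d+1$. Suppose that $\mathsf m_1,\dots,\mathsf m_K$ are uniformly bounded trigonometric polynomials in $(\xi_j)_{j\in J}$ alone, and that $\mathsf m_i$ has degree $O(b^i)$. Let $\mathsf m=\sum_ic_i\mathsf m_i$ with $0\le c_i\le b^{-is_J}$. Let $\Pi_\nu$, $\nu\ge0$, be the inhomogeneous Littlewood--Paley projections on $\rr^{mn}$. Bernstein's inequality gives
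\[
\|\Pi_\nu(\Gamma\mathsf m)\|_{L^r_{\vec s}}\lesssim2^{\nu s_J}\sum_{b^i\gtrsim2^\nu}b^{-is_J}\lesssim1,
\]
and only $O(K)$ of these terms are nonzero. As $r>2$, the Littlewood--Paley theorem yields $\|\Gamma\mathsf m\|_{L^r_{\vec s}}\lesssim K^{1/2}$. With $T_i=T_{\mathsf m_i}$ we conclude that
\begin{equation}\label{sqrtK}
\Big\|\sum_{i=1}^Kc_iT_i\vec F\Big\|_{\ell^p}\lesssim K^{1/2}\prod_j\|F_j\|_{\ell^{p_j}} .
\end{equation}
Arguing entry by entry, we may also use \eqref{sqrtK} for sequences with values in a space of fixed finite dimension.

\smallskip
{\bf Step 2: unitary convolutions.} Let $\mathbb D=\{0,\dots,b-1\}^n$. We consider functions on $\zz^n\times\mathbb D$, multiplied pointwise. Define unitary operators
\[
\mathcal WF(x,u)=b^{-n/2}\sum_{v\in\mathbb D}e^{2\pi iu\cdot v/b}F(x,v),\qquad Z_lF(x,u)=F(x-b^lu,u).
\]
Let $S_i^0=\mathcal WZ_0\mathcal WZ_1\cdots Z_{i-1}\mathcal W$, and let $S_i$ be $S_i^0$ followed by translation by $b^ie_1$. The symbols of $S_i$, of $S_i^{-1}$, and of the transpose $S_i'$ of $S_i^{-1}$ are unitary matrices of trigonometric polynomials of degree $O(b^i)$. So \eqref{sqrtK} applies to each family $(T_i)$ in Step 3.

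Let $\mathbf e$ be the unit mass at $(0,0)$, and let $P_i=S_i\mathbf e$. By uniqueness of expansions in base $b$, we have $|P_i|=b^{-n(i+1)/2}$ on $(b^ie_1+[0,b^i)^n)\times\mathbb D$, and $P_i=0$ elsewhere. These supports are disjoint. Hence, for $0<q\le\infty$, the function $F^{(q)}=\sum_{i=1}^Kb^{ni(1/2-1/q)}P_i$ satisfies
\begin{equation}\label{Fq}
\|F^{(q)}\|_{\ell^q}\approx K^{1/q},\qquad S_i^{-1}F^{(q)}(0,0)=\langle F^{(q)},P_i\rangle=b^{ni(1/2-1/q)} .
\end{equation}

\smallskip
{\bf Step 3: the examples.} If \eqref{cond} fails, one of the following three cases occurs. In each we contradict \eqref{sqrtK} by letting $K\to\infty$.

(a) After relabeling, $s_1/n\le1/2-1/p_1$. In particular $p_1>2$. Take $J=\{1\}$, $c_i=b^{-is_1}$ and
\[
T_i\vec F=(S_i^{-1}F_1)F_2\cdots F_m,\qquad F_1=F^{(p_1)},\qquad F_2=\dots=F_m=\mathbf e .
\]
By \eqref{Fq}, the left side of \eqref{sqrtK} is at least $K$. The right side is $O(K^{1/2+1/p_1})=o(K)$.

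(b) For some $J$ we have $s_J/n\le\sum_{j\in J}\bar t_j-1/2$, and the set $J'=\{j\in J:p_j<2\}$ is nonempty. Take $c_i=b^{-is_J}$ and
\[
T_i\vec F=S_i\Big(\prod_{j\in J'}F_j\prod_{j\in J\setminus J'}S_i^{-1}F_j\Big)\prod_{j\notin J}F_j .
\]
Let $F_j=\mathbf e$ for $j\in J'$, and $F_j=F^{(p_j)}$ otherwise. By \eqref{Fq}, the function $c_iT_i\vec F$ has the same support as $P_i$, and its modulus there is $\gtrsim b^{-ni/p}$. So the left side of \eqref{sqrtK} is $\gtrsim K^{1/p}$. The right side is
\[
O\big(K^{1/2+1/p-\sum_{j\in J'}1/p_j}\big)=o(K^{1/p}).
\]

(c) For some $J$ we have $s_J\le n(d-1)/2$, and $p_j\ge2$ for all $j\in J$. Take $c_i=b^{-ni(d-1)/2}$ and
\[
T_i\vec F=S_i'\Big(\prod_{j\in J}S_i^{-1}F_j\Big)\prod_{j\notin J}F_j .
\]
Let $F=b^{n(K+1)/2}S_K^0\mathbf e$. It is supported in $[0,b^K)^n\times\mathbb D$, where its values are $b$-th roots of unity. Let $F_j=F$ for $j\in J$, and $F_j=|F|$ otherwise. Up to a translation,
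\[
S_i^{-1}F=b^{n(K+1)/2}Z_i\mathcal W\cdots Z_{K-1}\mathcal W\mathbf e .
\]
This function has $b^{n(K-i)}$ nonzero values, each equal to $b^{n(i+1)/2}$ times a $b$-th root of unity. Since $b=d+1$, summation over $\zz^n\times\mathbb D$ gives
\[
c_i\sum F\cdot T_i\vec F=c_i\sum(S_i^{-1}F)^{d+1}\ge b^{nK},\qquad c_i\|T_i\vec F\|_{\ell^2}\lesssim b^{nK/2}.
\]
So on the support of $F$, the function $|\sum_ic_iT_i\vec F|$ has mean $\gtrsim K$ and root mean square $\lesssim K$. It is therefore $\gtrsim K$ on a fixed proportion of that support. The left side of \eqref{sqrtK} is thus $\gtrsim Kb^{nK/p}$, while the right side is $O(K^{1/2}b^{nK/p})$.

This completes the proof of Theorem \ref{main4}. \qed

\end{document}
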